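\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\loc}{\lambda_{oc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\td}[1]{\tilde{d}_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of the Loss of Resolution for Time Reversal in Random Underwater Acoustic Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Gomez on time reversal in a random Pekeris waveguide. The theorem identifies the high-frequency transverse profile of the refocused wave with the cosine transform of the solution of a diffusion equation with one absorbing boundary. We sum the nearest neighbor coupled power equations twice to find the limit of their resolvent, and we then apply the Weierstrass approximation theorem. No stochastic process and no diffusion approximation theorem is needed. The argument covers all mirror sizes at once. For a mirror of the size of the wavelength, it gives the pointwise limit of the profile itself, where the original result holds up to a weakly vanishing error.
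\end{abstract}

\section*{Introduction}

A wave that is recorded by an array of transducers and sent back in reversed time focuses near its source. In many settings a random medium makes this focus sharper. This has been shown in the paraxial regime \cite{bpz} and in waveguides with a bounded cross section \cite{book,gp}, where scattering spreads the energy evenly over the modes. An ocean channel behaves differently, because scattering also feeds modes that radiate into the bottom. The propagating modes then obey coupled power equations with losses \cite{kp,gomez2}.

Gomez \cite[Theorems 3.7 and 3.8]{gomez} computed the effect of these losses on the focal spot, for nearest neighbor coupling and a large number $N$ of propagating modes. The sinc profile of a lossless waveguide is replaced by
\[\int_0^1\T_1(L,u)\cos(2\pi u\tilde{x})\,du,\]
where $\T_1$ solves a diffusion equation in the rescaled mode number $u$. The proof in \cite{gomez} imports the diffusion approximation of \cite{gomez2}, which is obtained from a representation by a jump Markov process and a martingale problem. To apply it, one removes the highest modes, estimates the spacing of the remaining eigenvalues, and controls the mirror and the source by separate arguments. A mirror of the size of the wavelength requires a further argument, based on the transition densities of the limiting diffusion. The continuum approximation has since been used for higher moments of the mode powers \cite{garnier}, but we are not aware of another proof of the refocusing theorem.

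The purpose of this paper is to prove both theorems directly, including the continuum limit on which they depend. Up to a constant, the profile is an inner product $\langle e^{L\Lc_N}m,g\rangle$, where $\Lc_N$ is a symmetric tridiagonal matrix, $m$ describes the mirror, and $g$ describes the source and the observation point. The vectors $m$ and $g$ oscillate, but their weak limits are easy to find. It is therefore enough to know that $e^{L\Lc_N}$ turns weak convergence into strong convergence (Proposition \ref{propcont}). For the resolvent of $\Lc_N$ this follows from a telescoping sum, which also produces the two boundary conditions. The exponential is a continuous function of the resolvent, so it inherits the property.

The model, the limiting formula and the diffusion coefficient are due to Gomez \cite{gomez2,gomez}, and the tools we use are classical. Describing a one-dimensional chain by its sums of inverse jump rates is the scale function method, used for limit theorems by Stone \cite{stone} and Kawazu and Kesten \cite{kk}; see also \cite{fjl,fl}. Deducing convergence of semigroups from convergence of resolvents goes back to Trotter \cite{trotter}, and we do so by polynomial approximation, as in \cite[Theorem VIII.20]{rs}. The passage from weak to strong convergence is a form of the compact convergence studied in \cite{ks}. Our contribution is the reduction of the refocusing theorem to these elementary steps. None of the convergence results just cited is assumed.

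The paper is arranged as follows. Section \ref{sect1} describes the waveguide and its modes. Section \ref{sect2} introduces the coupled power equations and their continuum limit. Section \ref{sect3} states the results on the refocused profile. Their proofs are collected in the Appendix.

\section{Waveguide Model}\label{sect1}

The transverse variable is $x\geq0$, with a pressure-release condition at $x=0$, and $z$ is the range. The index of refraction equals $n_1>1$ in the ocean $[0,d)$ and $1$ in the bottom. Given the carrier frequency $\omega_0$ and the sound speed $c$ in the bottom, we set
\[k=\frac{\omega_0}{c},\qquad \theta=\sqrt{1-1/n_1^2},\qquad R=n_1kd\theta,\qquad N=\Big[\frac{R}{\pi}\Big],\qquad \loc=\frac{2\pi}{n_1k}=\frac{2\pi d\theta}{R}.\]
All limits are taken as $\omega_0\to+\infty$, and the dependence on $\omega_0$ is usually omitted. The letter $C$ denotes positive constants independent of $\omega_0$.

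The ocean is perturbed by a centered random field $V$ with covariance
\[\E[V(x_1,z_1)V(x_2,z_2)]=\ga_0(x_1,x_2)e^{-a|z_1-z_2|},\]
where $a>0$ and $\ga_0$ is integrable on $[0,d]^2$. It enters the problem only through the nonnegative quadratic form
\[Q(h)=\int_0^d\!\!\int_0^d\ga_0(x_1,x_2)h(x_1)h(x_2)\,dx_1dx_2.\]
We write
\[S(s)=Q\big(\cos(s\,\cdot/d)\big),\qquad I(s,t)=Q\big(2\sin(s\,\cdot/d)\sin(t\,\cdot/d)\big),\qquad S_0=S(\pi).\]
We assume throughout that $S_0>0$. This is implicit in \cite{gomez}, since the limiting diffusion coefficient vanishes identically otherwise.

\subsection{Modes of the Unperturbed Waveguide}

We recall the explicit form of the modes \cite{wilcox,gomez}. Only their values for $x\in[0,d]$ are needed.

\paragraph{Propagating modes}
Let $\sigma_1<\dots<\sigma_N$ be the first $N$ roots in $(0,R)$ of $\tan y=-y/\sqrt{R^2-y^2}$. For $1\leq j\leq N$,
\[\phi_j(x)=A_j\sin(\sigma_jx/d),\qquad A_j^2=\frac{2/d}{1+\frac{\sin^2\sigma_j}{\zeta_j}-\frac{\sin(2\sigma_j)}{2\sigma_j}},\qquad \zeta_j=\sqrt{R^2-\sigma_j^2},\]
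and the modal wavenumber is $\beta_j=n_1k\sqrt{1-\theta^2\sigma_j^2/R^2}\in(k,n_1k)$. The following estimates hold up to the last mode, so that no truncation will be necessary.

\begin{lem}\label{lemmodes}
We have $0<j\pi-\sigma_j<\pi/2$ and $A_j^2\leq2/d$. Moreover, $\sigma_{j+1}-\sigma_j\to\pi$ uniformly in $j<N$, and $A_j^2\to2/d$ uniformly in $j\leq N$.
\end{lem}
The proof is given in Section \ref{proofmodes}.

\paragraph{Radiating modes}
For $\ga\in(0,k^2)$, let $\eta=d\sqrt{n_1^2k^2-\ga}\in(R,n_1kd)$ and $\xi=\sqrt{\eta^2-R^2}$. Then
\begin{equation}\label{Aga}
\phi_\ga(x)=A_\ga\sin(\eta x/d),\qquad A_\ga^2=\frac{d\,\xi}{\pi(\xi^2\sin^2\eta+\eta^2\cos^2\eta)}\geq\frac{d\,\xi}{\pi\eta^2}.
\end{equation}

\section{Mode Coupling in Random Waveguides}\label{sect2}

\subsection{Coupled Power Equations}

For the covariance above, the coupling and loss rates of \cite{gomez} are
\begin{align}
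\Gamma^c_{jl}&=\frac{k^4}{2\beta_j\beta_l}\,\frac{a}{a^2+(\beta_j-\beta_l)^2}\,\frac{A_j^2A_l^2}{4}\,I(\sigma_j,\sigma_l),\qquad j\neq l,\label{Gamma}\\
\Lambda^c_j&=\int_0^{k^2}\frac{k^4}{4\beta_j\sqrt{\ga}}\,\frac{a}{a^2+(\beta_j-\sqrt{\ga})^2}\,\frac{A_j^2A_\ga^2}{4}\,I(\sigma_j,\eta)\,d\ga.\label{Lambda}
\end{align}
The theorems of \cite{gomez} concern the nearest neighbor model, in which only the rates
\[c_j=\Gamma^c_{j\,j+1}\quad(1\leq j<N)\qquad\text{and}\qquad c_N=\Lambda^c_N\]
are kept. With the conventions $c_0=0$ and $v_{N+1}=0$, define the $N\times N$ matrix $\Lc_N$ by
\begin{equation}\label{LN}
(\Lc_Nv)_j=c_j(v_{j+1}-v_j)-c_{j-1}(v_j-v_{j-1}),\qquad1\leq j\leq N.
\end{equation}
It is symmetric and nonpositive, since $\sum_jv_j(\Lc_Nv)_j=-\sum_jc_j(v_{j+1}-v_j)^2$. The mean power $\T_j^l(z)$ of mode $j$, for a unit input in mode $l$, solves $\frac{d}{dz}\T^l=\Lc_N\T^l$ with $\T^l_j(0)=\delta_{jl}$. Thus
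\[\T_j^l(z)=(e^{z\Lc_N})_{jl}.\]
This system is our starting point. Its derivation from the wave equation belongs to the modeling done in \cite{gomez2,gomez}, and is not part of the theorems considered here.

\subsection{Continuum Limit}

The limiting diffusion coefficient is
\[a_\infty(u)=\frac{a_0}{1-\big(1-\frac{\pi^2}{a^2d^2}\big)(\theta u)^2},\qquad a_0=\frac{\pi^2S_0}{2an_1^4d^4\theta^2}.\]
It is smooth and positive on $[0,1]$, because $\theta<1$.

\begin{lem}\label{lemrates}
For every $\delta>0$,
\begin{equation}\label{rates}
\max_{\delta N\leq j<N}\Big|\frac{c_j}{N^2}-a_\infty\Big(\frac{j}{N}\Big)\Big|\to0,\qquad\text{and}\qquad\frac{c_N}{N}\to+\infty.
\end{equation}
\end{lem}
The proof is given in Section \ref{proofrates}.

Let $\Lc w=(a_\infty w')'$ on the domain $\{w\in H^2(0,1):w'(0)=w(1)=0\}$. Two integrations show that $-\Lc$ is a bijection onto $L^2(0,1)$, with inverse
\begin{equation}\label{G}
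Gh(u)=\int_u^1\frac{1}{a_\infty(s)}\Big(\int_0^sh\Big)ds.
\end{equation}
The operator $G$ is bounded, and $\langle Gh,g\rangle=\int_0^1a_\infty(s)^{-1}(\int_0^sh)(\int_0^sg)\,ds$. Hence $G$ is self-adjoint and nonnegative, and $\Lc$ is self-adjoint and nonpositive.

We identify $v\in\R^N$ with the step function $v(u)=v_{\lceil Nu\rceil}$ on $(0,1]$. The inner product and the norm $\|\cdot\|$ are those of $L^2(0,1)$, so $\langle v,w\rangle=\frac1N\sum_jv_jw_j$. We write $f^N\wto f$ when the vectors $f^N$ are bounded in $L^\infty$ and converge weakly to $f$ in $L^2(0,1)$. For such bounded families, weak convergence amounts to $\int_0^uf^N\to\int_0^uf$ for every $u$.

\begin{prop}\label{propcont}
Let $c_1,\dots,c_N$ be nonnegative rates satisfying \eqref{rates}, and let $L>0$. If $f^N\wto f$, then $e^{L\Lc_N}f^N\to e^{L\Lc}f$ strongly in $L^2(0,1)$.
\end{prop}
The proof is given in Section \ref{proofcont}.

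In \cite{gomez2} the nearest neighbor model is motivated by a band-limiting idealization, in which $S$ is treated as compactly supported and $I(s,t)$ becomes $S(s-t)$. We work with the rates \eqref{Gamma} and \eqref{Lambda} of an actual covariance, for which $S$ is analytic. Lemma \ref{lemrates} and its proof are unchanged if $I(s,t)$ is replaced by $S(s-t)$. The rest of the paper applies to any nonnegative rates, idealized or not, that satisfy \eqref{rates}.

\section{Time Reversal in a Waveguide}\label{sect3}

\subsection{Refocused Transverse Profile}

The source is at depth $x_0\in(0,d)$, and the rescaled length of the random section is $L>0$. The mirror occupies $[d_1,d_2]\subset[0,d]$, with
\[d_1=d_M-\loc^{\alpha_M}\td{1},\qquad d_2=d_M+\loc^{\alpha_M}\td{2},\]
where $d_M\in(0,d)$, $\td{1},\td{2}>0$ and $\alpha_M\in[0,1]$. The transverse profile of the refocused wave is
\begin{equation}\label{profile}
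H^{\alpha_M}_{x_0}(\omega_0,x,L)=\frac14\sum_{j,l=1}^NM_{jj}\T_j^l(L)\phi_l(x_0)\phi_l(x),
\end{equation}
where, with $\sinc s=\sin(s)/s$,
\begin{equation}\label{mirror}
M_{jj}=(d_2-d_1)A_j^2\Big[1-\cos\Big(\sigma_j\frac{d_2+d_1}{d}\Big)\sinc\Big(\sigma_j\frac{d_2-d_1}{d}\Big)\Big]=2\int_{d_1}^{d_2}\phi_j^2(y)\,dy.
\end{equation}
This is the explicit expression of $M_{jj}$ used in \cite{gomez}, and it fixes the constants in the theorems. If $M_{jj}$ is normalized as $\int_{d_1}^{d_2}\phi_j^2$ instead, the profiles and their limits are divided by two.

Both the mirror and the source appear in \eqref{profile} through products of two values of the same mode. A single lemma handles both.

\begin{lem}\label{lemweak}
Let $\tilde{x}\in\R$, and let $y=y(\omega_0)$ converge to a point of $(0,d)$. Then the vector with entries $d\,\phi_j(y)\phi_j(y+\loc\tilde{x}/\theta)$ converges, in the sense of $\wto$, to the function $u\mapsto\cos(2\pi u\tilde{x})$.
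\end{lem}
The proof is given in Section \ref{proofweak}.

\subsection{Refocused Wave in the Continuum Limit}

Let $\T_1(z,\cdot)=e^{z\Lc}1$. This is the solution of
\[\frac{\partial\T_1}{\partial z}=\frac{\partial}{\partial u}\Big(a_\infty(u)\frac{\partial\T_1}{\partial u}\Big),\qquad\frac{\partial\T_1}{\partial u}(z,0)=0,\qquad\T_1(z,1)=0\qquad(z>0),\]
with initial value $\T_1(0,\cdot)=1$ in $L^2(0,1)$. Set
\[H(\tilde{x},L)=\int_0^1\T_1(L,u)\cos(2\pi u\tilde{x})\,du.\]

\begin{thm}\label{thmmain}
For every $\alpha_M\in[0,1]$ and every $\tilde{x}\in\R$,
\[\lim_{\omega_0\to+\infty}\frac{\loc^{1-\alpha_M}}{\theta}H^{\alpha_M}_{x_0}\Big(\omega_0,x_0+\frac{\loc}{\theta}\tilde{x},L\Big)=\frac{\td{1}+\td{2}}{d}H(\tilde{x},L).\]
\end{thm}
The proof is given in Section \ref{proofmain}. For $\alpha_M<1$ this is \cite[Theorem 3.7]{gomez}.

For $\alpha_M=1$, \cite[Theorem 3.8]{gomez} gives the limit of an auxiliary profile, whose difference from $H^1_{x_0}$ tends to zero when tested against finite combinations of the functions $\sin(j\pi x/d)$. Let $\tilde{H}^1_{x_0}$ be defined by \eqref{profile} with $M_{jj}$ replaced by $(d_2-d_1)A_j^2$. The next statement contains that theorem, with uniform convergence in place of weak convergence.

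\begin{thm}\label{thmsmall}
For $\alpha_M=1$,
\[\lim_{\omega_0\to+\infty}\ \sup_{x\in[0,d]}\big|H^1_{x_0}(\omega_0,x,L)-\tilde{H}^1_{x_0}(\omega_0,x,L)\big|=0,\]
and, for every $\tilde{x}\in\R$,
\[\lim_{\omega_0\to+\infty}\tilde{H}^1_{x_0}\Big(\omega_0,x_0+\frac{\loc}{\theta}\tilde{x},L\Big)=\theta\,\frac{\td{1}+\td{2}}{d}H(\tilde{x},L).\]
\end{thm}
The proof is given in Section \ref{proofsmall}.

\subsection{Loss of Resolution}

The two physical effects described in \cite{gomez} can be read from the limit. First, $|H(\tilde{x},L)|\leq\|e^{L\Lc}1\|\leq e^{-L/\|G\|}$, so the amplitude decays exponentially in $L$.

Second, the maximum principle gives $\T_1(z+z',\cdot)=e^{z\Lc}\T_1(z',\cdot)\leq\T_1(z,\cdot)$. Therefore $\partial_u(a_\infty\partial_u\T_1)=\partial_z\T_1\leq0$, and the condition at $u=0$ yields $\partial_u\T_1(L,\cdot)\leq0$. This derivative is not identically zero, because $\T_1(L,1)=0$ and $e^{L\Lc}$ is injective. An integration by parts gives
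\[H(\tilde{x},L)=\int_0^1\big(-\partial_u\T_1(L,u)\big)\,u\sinc(2\pi u\tilde{x})\,du>0\qquad\text{for }|\tilde{x}|\leq\tfrac12.\]
The lossless profile $\sinc(2\pi\tilde{x})$ vanishes at $\tilde{x}=1/2$. For every $L>0$, the main lobe thus extends strictly beyond the diffraction limit $\loc/(2\theta)$.

\section*{Conclusion}

We have derived the refocused profile of \cite{gomez} from the nearest neighbor coupled power equations by a deterministic argument. The medium enters only through the two limits \eqref{rates}. The reflecting condition at $u=0$ expresses that no power flows below the first mode, and the absorbing condition at $u=1$ follows from $\Lambda^c_N\gg N$. Mode coupling erases the oscillations of the mirror coefficients (Proposition \ref{propcont}), which explains why the shape of the focal spot is the same for every $\alpha_M\in[0,1]$ (Theorems \ref{thmmain} and \ref{thmsmall}).

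\section{Appendix}

\subsection{Proof of Lemma \ref{lemmodes}}\label{proofmodes}

The equation for the roots reads $\tan y=-\tan(\arcsin(y/R))$. Since $y+\arcsin(y/R)$ increases from $0$ to $R+\pi/2$ on $[0,R]$, we get
\begin{equation}\label{phase}
\sigma_j+\arcsin(\sigma_j/R)=j\pi.
\end{equation}
This gives $0<j\pi-\sigma_j<\pi/2$ and $0<\sigma_{j+1}-\sigma_j<\pi$. The numbers $\sigma_{j+1}/R$ and $\sigma_j/R$ thus differ by less than $\pi/R$. As $\arcsin$ is uniformly continuous on $[0,1]$, \eqref{phase} shows that $\sigma_{j+1}-\sigma_j\to\pi$ uniformly.

By \eqref{phase} again, $\sin^2\sigma_j=\sigma_j^2/R^2$ and $\sin\sigma_j\cos\sigma_j=-\sigma_j\zeta_j/R^2$, so that $A_j^2=(2/d)/(1+1/\zeta_j)$. Finally, $R\geq N\pi$ gives
\[\zeta_j^2\geq R(R-\sigma_N)\geq R\arcsin(\sigma_N/R)\geq\sigma_N\to+\infty.\qquad\blacksquare\]

\subsection{Proof of Lemma \ref{lemrates}}\label{proofrates}

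The functions $I$ and $S$ are bounded, and $\sqrt{Q}$ is a seminorm. The product formula for sines therefore gives $|\sqrt{I(s,t)}-\sqrt{S(s-t)}|\leq\sqrt{S(s+t)}$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{IS}
I(s,t)-S(s-t)\to0\qquad\text{uniformly as }s+t\to+\infty.
\end{equation}

For the first limit in \eqref{rates}, it is enough by compactness to consider indices $j<N$ with $j/N\to u\in(0,1]$. We have $k/N\to\pi/(n_1d\theta)$. By Lemma \ref{lemmodes}, $\sigma_j/R\to u$, both $\beta_j/k$ and $\beta_{j+1}/k$ tend to $n_1\sqrt{1-\theta^2u^2}$, and
\[\beta_j-\beta_{j+1}=\frac{(\sigma_{j+1}-\sigma_j)(\sigma_{j+1}+\sigma_j)}{d^2(\beta_j+\beta_{j+1})}\to\frac{\pi\theta u}{d\sqrt{1-\theta^2u^2}}.\]
Also $I(\sigma_j,\sigma_{j+1})\to S_0$ by \eqref{IS}. Substituting in \eqref{Gamma}, we obtain
\[\frac{c_j}{N^2}\to\frac{\pi^2}{2n_1^4d^2\theta^2}\cdot\frac{a}{a^2(1-\theta^2u^2)+\pi^2\theta^2u^2/d^2}\cdot\frac{S_0}{d^2}=a_\infty(u).\]

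For the second limit, put $\tau=R-\sigma_N\in[0,3\pi/2]$. The integrand in \eqref{Lambda} is nonnegative, and for large $\omega_0$ we keep only the part where $\eta=R+s$ with $s\in[1,2]$. On this part,
\[\frac{k^4}{\beta_N\sqrt{\ga}}\geq\frac{k^2}{n_1},\qquad0\leq\beta_N-\sqrt{\ga}=\frac{(\tau+s)(\eta+\sigma_N)}{d^2(\beta_N+\sqrt{\ga})}\leq C,\qquad A_\ga^2\Big|\frac{d\ga}{ds}\Big|\geq\frac{2\xi}{\pi d\,\eta}\geq CN^{-1/2},\]
where the last bounds use \eqref{Aga} and $\xi\geq\sqrt{2R}$. With $A_N^2\to2/d$ and \eqref{IS}, this yields
\[c_N\geq CN^{3/2}\Big(\int_1^2S(\tau+s)\,ds+o(1)\Big).\]
The function $S$ is nonnegative and real analytic, and $S(\pi)>0$. Hence the integral is a continuous positive function of $\tau$, and it has a positive minimum on $[0,3\pi/2]$. It follows that $c_N\geq CN^{3/2}$ for large $\omega_0$. $\blacksquare$

\subsection{Proof of Proposition \ref{propcont}}\label{proofcont}

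Let $K_N=(\Id-\Lc_N)^{-1}$ and $K=(\Id-\Lc)^{-1}=(\Id+G)^{-1}G$. These operators are self-adjoint, with spectra in $[0,1]$.

\paragraph{The resolvent}
Put $v=K_Nf^N$ and $h=f^N-v=-\Lc_Nv$. At an index $j$ where $|v_j|$ is largest, \eqref{LN} gives $v_j(\Lc_Nv)_j\leq0$, hence $v_j^2\leq v_jf^N_j$. Thus $\|v\|_\infty\leq\|f^N\|_\infty$, and both $v$ and $h$ are uniformly bounded.

Adding the first $n$ rows of $-\Lc_Nv=h$, we find
\begin{equation}\label{flux}
c_n(v_n-v_{n+1})=\sum_{l=1}^nh_l=N\int_0^{n/N}h,\qquad1\leq n\leq N.
\end{equation}
Fix $u\in(0,1)$. For large $\omega_0$, all the rates $c_n$ with $n\geq Nu$ are positive. We divide \eqref{flux} by $c_n$ and sum over these $n$, recalling that $v_{N+1}=0$:
\begin{equation}\label{green}
v(u)=\frac1N\sum_{n=\lceil Nu\rceil}^{N-1}\frac{N^2}{c_n}\int_0^{n/N}h\;+\;\frac{N}{c_N}\int_0^1h.
\end{equation}
By \eqref{rates}, the last term tends to zero, and $N^2/c_n$ may be replaced by $1/a_\infty(n/N)$ with an error $o(1)$. What remains is a Riemann sum for the integral \eqref{G}, whose integrand is Lipschitz uniformly in $\omega_0$. Consequently $v-Gh\to0$ pointwise on $(0,1)$, and in $L^2$ by dominated convergence.

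Dominated convergence in \eqref{G} also shows that $Gf^N\to Gf$ in $L^2$. Since $v-Gh=(\Id+G)v-Gf^N$ and $(\Id+G)^{-1}$ is bounded, we conclude that
\begin{equation}\label{resolvent}
K_Nf^N\to Kf\quad\text{in }L^2(0,1).
\end{equation}

\paragraph{The exponential}
The vectors $K_Nf^N$ are uniformly bounded, so \eqref{resolvent} implies $K_Nf^N\wto Kf$ and can be applied again. By induction, $P(K_N)f^N\to P(K)f$ in $L^2$ for every polynomial $P$ with $P(0)=0$.

The function $\Phi(s)=e^{L(1-1/s)}$, extended by $\Phi(0)=0$, is continuous on $[0,1]$. It satisfies $\Phi(K_N)=e^{L\Lc_N}$ and $\Phi(K)=e^{L\Lc}$. Given $\varepsilon>0$, the Weierstrass theorem provides a polynomial $P$ with $P(0)=0$ and $|\Phi-P|\leq\varepsilon$ on $[0,1]$. By the spectral theorem,
\[\|e^{L\Lc_N}f^N-e^{L\Lc}f\|\leq\varepsilon\big(\|f^N\|+\|f\|\big)+\|P(K_N)f^N-P(K)f\|.\]
We let $\omega_0\to+\infty$ and then $\varepsilon\to0$. $\blacksquare$

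\subsection{Proof of Lemma \ref{lemweak}}\label{proofweak}

Let $t=(2y+\loc\tilde{x}/\theta)/d$, which converges to a point of $(0,2)$. Since $\loc/\theta=2\pi d/R$, for large $\omega_0$ the $j$th entry of the vector is
\[\frac{dA_j^2}{2}\Big[\cos\Big(2\pi\tilde{x}\frac{\sigma_j}{R}\Big)-\cos(\sigma_jt)\Big].\]
By Lemma \ref{lemmodes}, the prefactor tends to $1$ and the first cosine tends to $\cos(2\pi u\tilde{x})$, uniformly. The same lemma gives $e^{i\pi t}e^{i\sigma_jt}=e^{i\sigma_{j+1}t}+o(1)$ uniformly in $j<N$. Telescoping as for a geometric series, we get
\[(e^{i\pi t}-1)\sum_{j=1}^ne^{i\sigma_jt}=o(N)\qquad\text{uniformly in }n\leq N.\]
The factor $e^{i\pi t}-1$ has a nonzero limit. Hence the integral of the second cosine over any interval $(0,u)$ tends to zero. $\blacksquare$

\subsection{Proof of Theorem \ref{thmmain}}\label{proofmain}

Define
\[m_j=\frac{d\,M_{jj}}{2(d_2-d_1)}=\frac{1}{\td{1}+\td{2}}\int_{-\td{1}}^{\td{2}}d\,\phi_j^2\big(d_M+\loc^{\alpha_M}s\big)\,ds,\qquad g_l(x)=d\,\phi_l(x_0)\phi_l(x).\]
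Because $e^{L\Lc_N}$ is symmetric, \eqref{profile} becomes
\begin{equation}\label{pairing}
\frac{\loc^{1-\alpha_M}}{\theta}H^{\alpha_M}_{x_0}(\omega_0,x,L)=\frac{\td{1}+\td{2}}{d}\cdot\frac{N\pi}{R}\cdot\big\langle e^{L\Lc_N}m,g(x)\big\rangle.
\end{equation}
For each $s\in(-\td{1},\td{2})$, the point $d_M+\loc^{\alpha_M}s$ converges to a point of $(0,d)$, whether or not $\alpha_M=0$. Lemma \ref{lemweak} with $\tilde{x}=0$, the bound $d\,\phi_j^2\leq2$ and dominated convergence in $s$ give $m\wto1$. By Lemma \ref{lemrates} and Proposition \ref{propcont}, $e^{L\Lc_N}m\to\T_1(L,\cdot)$ strongly.

For $x=x_0+\loc\tilde{x}/\theta$, Lemma \ref{lemweak} shows that $g(x)$ converges weakly to $u\mapsto\cos(2\pi u\tilde{x})$. The inner product in \eqref{pairing} therefore tends to $H(\tilde{x},L)$, while $N\pi/R\to1$. $\blacksquare$

\subsection{Proof of Theorem \ref{thmsmall}}\label{proofsmall}

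The profile $\tilde{H}^1_{x_0}$ is given by \eqref{pairing} with $\alpha_M=1$ and with $m$ replaced by $\tilde{m}_j=dA_j^2/2$. By Lemma \ref{lemmodes}, $\tilde{m}\to1$ uniformly, so $m-\tilde{m}\wto0$. Since $\|g(x)\|\leq2$ for every $x\in[0,d]$, Proposition \ref{propcont} gives
\[\sup_{x\in[0,d]}\big|H^1_{x_0}(\omega_0,x,L)-\tilde{H}^1_{x_0}(\omega_0,x,L)\big|\leq C\big\|e^{L\Lc_N}(m-\tilde{m})\big\|\to0.\]
The second assertion now follows from Theorem \ref{thmmain} with $\alpha_M=1$. $\blacksquare$

\end{document}
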